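# A Wiener-type test and the classification of global solutions of $-\Delta u=f\,u^{-\gamma}$ beyond Lipschitz cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Li and Zhang determined when $-\Delta u=fu^{-\gamma}$ has a positive solution vanishing on the boundary of a Lipschitz epigraphical cone, and classified all such solutions. We solve the same problem in every Lipschitz epigraph, and more generally in every unbounded uniform domain satisfying the capacity density condition. We allow measurable coefficients and non-homogeneous nonlinearities. Existence is equivalent to the convergence of one explicit integral. The solutions form a one-parameter family, and we estimate each of them from above and below at every point. We also solve the problem in arbitrary connected open cones.

## 1. Introduction

### 1.1. Previous results

Let $\Omega$ be a Lipschitz epigraphical cone. Let $H$ be its positive harmonic function vanishing on $\partial\Omega$, homogeneous of degree $\phi$. Let $f$ be locally Dini continuous with $0<\lambda\le f\le\Lambda$, and put $\alpha=2/(1+\gamma)$. Guo, Li and Zhang [GLZ2] proved that $-\Delta u=fu^{-\gamma}$ has a positive solution vanishing on $\partial\Omega$ if and only if $\alpha<\phi$. The solutions then form a family $(\Psi_K)_{K\ge0}$ with
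$$\Psi_0\le C|x|^\alpha,\qquad \max(\Psi_0,KH)\le\Psi_K\le\Psi_0+KH .$$
This contains the half-space theorems of Montoro, Muglia and Sciunzi [MMS]. To my knowledge it is the strongest classification known for this equation in unbounded domains.

The other closest results are these.

- Liskevich, Lyakhova and Moroz [LLM] found the critical exponents for supersolutions in cone-like domains. Moroz [Mo] showed that a critical exponent exists there for operators in divergence form.
- Hirata [Hi] and Gharbi and Ben Boubaker [GB] constructed solutions in uniform or NTA cones under Kato-type sufficient conditions. Grigor'yan and Verbitsky [GV] gave pointwise bounds by Green potentials in general domains.
- Hu, Long, Tao, Wu and Zou [H+] classified, by their Martin coefficient, the solutions in a bounded planar domain with one corner.
- Growth at the vertex of a critical cone ($\alpha=\phi$) was estimated in [GLZ1]. Wu and Zhang [WZ] determined it for $C^{1,1}$ cross-sections and found a change of behaviour at $\gamma=2$.

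### 1.2. Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $L=\operatorname{div}(A\nabla\cdot)$, where $A$ is symmetric, bounded, measurable and uniformly elliptic on $\mathbb R^n$. "Harmonic" means $L$-harmonic. We write $G$ for the Green function of $-L$ in $\Omega$ and $G\mu=\int G(\cdot,y)\mu(y)\,dy$. We study
$$-Lu=f(x)\,g(u),\quad u>0\quad\text{in }\Omega, \tag{1}$$
$$u(x)\to0\quad\text{as }x\to\xi,\ \text{ for every }\xi\in\partial\Omega. \tag{2}$$
Nothing is assumed at infinity. The function $g:(0,\infty)\to(0,\infty)$ satisfies, for some $\gamma>0$,
$$g(s)\le g(\theta s)\le\theta^{-\gamma}g(s)\qquad(s>0,\ 0<\theta\le1). \tag{3}$$
The model is $g(s)=s^{-\gamma}$. Solutions, subsolutions and supersolutions are positive functions in $C(\Omega)\cap W^{1,2}_{loc}(\Omega)$, understood in the weak sense. If $L=\Delta$ and $f$ is locally Dini continuous, solutions are classical.

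### 1.3. Results

The first theorem reduces classification to a linear question in any domain.

**Theorem A.** *Let $\Omega$ be any domain and $0\le f\in L^\infty_{loc}(\Omega)$, $f\not\equiv0$. Suppose (1) has a supersolution. Then for every harmonic $h\ge0$ there is exactly one solution $U_h$ of (1) whose greatest harmonic minorant is $h$, and there are no other solutions. Moreover*
$$U_h=h+G[fg(U_h)],\qquad 0\le U_{h'}-U_h\le h'-h\quad\text{if }h\le h'. \tag{4}$$
*In particular $\max(h,U_0)\le U_h\le h+U_0$, so $U_h$ satisfies (2) if and only if both $h$ and $U_0$ do.*

The harder questions are when solutions exist and how large they are. Call $\Omega\ne\mathbb R^n$ *admissible* if it is unbounded and has the following two properties.

- It is *uniform*: for some $C_*\ge1$, any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C_*|x-y|$, each point $z$ of which satisfies $\min(|z-x|,|z-y|)\le C_*d(z)$.
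- It satisfies the *capacity density condition*: $\operatorname{cap}(\overline B(\xi,r)\setminus\Omega,B(\xi,2r))\ge cr^{n-2}$ for all $\xi\in\partial\Omega$ and $r>0$.

Every Lipschitz epigraph is admissible. An admissible domain has a positive harmonic function $H$ satisfying (2), unique up to a factor. Put
$$M(x,r)=\sup_{\Omega\cap B(x,r)}H,\qquad M(r)=M(0,r).$$

Suppose that $\lambda d^a\le f\le\Lambda d^a$ with $\lambda>0$ and $a>-2$. Let $\ell(r)$ be the unique root of $\ell=r^{2+a}g(\ell)$, and set
$$\alpha=\frac{2+a}{1+\gamma},\qquad \sigma=\ell(d),\qquad \rho_t=d^a\,g(tH+\sigma),\qquad J_t=G\rho_t\quad(t>0).$$
In the model case $\sigma=d^\alpha$ and $\rho_t=d^a(tH+d^\alpha)^{-\gamma}$.

**Theorem B (main theorem).** *Let $\Omega$ be admissible and let $f$ be measurable with $\lambda d^a\le f\le\Lambda d^a$, $a>-2$. The following are equivalent:*

*(i) equation (1) has a supersolution;*

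*(ii) problem (1)–(2) has a solution;*

*(iii) for large $R$,*
$$\int_{\Omega\setminus B(0,R)}\frac{H(y)\,d(y)^a\,g\big(H(y)+\sigma(y)\big)}{|y|^{n-2}\,M(|y|)^2}\,dy<\infty. \tag{5}$$

*In that case the solutions of (1)–(2) are exactly the functions $\Psi_K=U_{KH}$, $K\ge0$, and*
$$K=\lim_{R\to\infty}M(R)^{-1}\sup_{\Omega\cap B(0,R)}\Psi_K .$$
*For all $K\ge0$ and $x\in\Omega$,*
$$\Psi_K(x)-KH(x)\ \asymp\ \inf_{t>K}\big\{(t-K)H(x)+J_t(x)\big\}, \tag{6}$$
*with constants depending only on $\Omega,L,a,\gamma,\lambda,\Lambda$.*

For cones no quantitative geometric hypothesis is needed. Let $\Sigma\subset S^{n-1}$ be open, connected and nonempty. Let $\lambda_\Sigma$ be its first Dirichlet eigenvalue and $Y>0$ the eigenfunction with $\sup Y=1$. Define $\phi\ge0$ by $\phi(\phi+n-2)=\lambda_\Sigma$.

**Theorem C.** *Let $\Omega$ be the cone over any such $\Sigma$. Let $L=\Delta$, $g(s)=s^{-\gamma}$, $\alpha=2/(1+\gamma)$, and let $f$ be measurable with $0<\lambda\le f\le\Lambda$. Then (1)–(2) has a solution if and only if $\alpha<\phi$ and every point of $\partial\Omega$ is regular for the Dirichlet problem. The solutions are then exactly $U_{KH}$, $K\ge0$, where $H=r^\phi Y$, and $U_0\le C|x|^\alpha$.*

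Theorems A and C contain the three main theorems of [GLZ2]. The proof of Theorem A is a short Riesz decomposition argument, in the spirit of [GB, H+]. The exponent in Theorem C is the one found in [LLM, GLZ2]. The principal new result is Theorem B. The two-sided estimate (6) appears to be new even for the Laplacian in a general Lipschitz cone.

In the following corollaries $g(s)=s^{-\gamma}$, $f\asymp1$ and $\alpha=2/(1+\gamma)$.

**Corollary 1.** *Let $\Omega$ be admissible and $W(x)=\int_{d(x)}^\infty rM(x,r)^{-1-\gamma}\,dr$.*

*(a) If (1)–(2) is solvable, then $W<\infty$ and $\Psi_0\ge cHW^{1/(1+\gamma)}$.*

*(b) If $\gamma\le1$, then $W<\infty$ is also sufficient, and $\Psi_K\asymp H\,(K+W^{1/(1+\gamma)})$.*

*(c) For every $\gamma>1$ there are $\Omega$ and $L$ with $W<\infty$ for which no solution exists.*

The next corollary shows that the tangent cone at infinity does not determine solvability.

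**Corollary 2.** *Let $n=2$, $L=\Delta$, $0<\gamma<3$ and $b\in\mathbb R$. For large $R$, the image of $\{\operatorname{Re}z>R\}$ under $z^{1/\alpha}(\log z)^{-b/\alpha}$ is a Lipschitz epigraph. In it, (1)–(2) is solvable if and only if*
$$b>\frac{\max(1,\gamma-1)}{1+\gamma}.$$

For every $b$, the tangent cone at infinity of this domain is the critical sector of opening $\pi/\alpha$, which carries no solution.

The last corollary extends the vertex growth rate of [WZ] to all Lipschitz epigraphical cones.

**Corollary 3.** *Let $\Omega$ be a Lipschitz epigraphical cone (in the direction $e_n$) with $\phi=\alpha$, and put*
$$\Phi(t)=\int_\Sigma Y\,(tY+d^\alpha)^{-\gamma}\,d\theta .$$
*Let $u>0$ solve $-\Delta u=fu^{-\gamma}$ in $\Omega\cap B(0,2)$ and vanish continuously on $\partial\Omega\cap B(0,2)$. Then $u(re_n)\asymp r^\alpha t(r)$ as $r\to0$, where $t(r)$ is the root of $t=\Phi(t)\log(1/r)$. In particular, $u(re_n)\asymp r^\alpha(\log\frac1r)^{1/(1+\gamma)}$ if and only if $\int_\Sigma Y^{1-\gamma}<\infty$.*

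## 2. Proof of Theorem A

We use the De Giorgi–Nash–Moser theory [GT, Ch. 8] freely.

**Lemma 1.** *Let $D\Subset\Omega$ be a domain.*

*(a) If $u$ is a subsolution and $v$ a supersolution in $D$, and $\limsup(u-v)\le0$ on $\partial D$, then $u\le v$.*

*(b) If $D$ is smooth, $f\not\equiv0$ in $D$, and $h\ge0$ is harmonic in $\Omega$, then (1) has a solution in $D$ with continuous boundary values $h$.*

*Proof.* (a) Test the difference of the two inequalities with the compactly supported function $(u-v-\epsilon)_+$. Since $g$ is nonincreasing, its gradient vanishes. So the function is zero.

(b) For $0<\epsilon\le1$, the map $w\mapsto h+\epsilon+G_D[fg(w)]$ sends $\{w\in C(\overline D):w\ge\epsilon\}$ continuously into a compact subset of itself. Schauder's theorem gives a fixed point $u_\epsilon$. By (a),
$$u_{\epsilon'}\le u_\epsilon\le u_{\epsilon'}+\epsilon-\epsilon'\qquad(\epsilon'<\epsilon),$$
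so $u_\epsilon$ converges uniformly as $\epsilon\to0$. Since $u_\epsilon\ge g(\max u_1)\,G_Df>0$ in $D$, the limit is a solution. ∎

Fix an exhaustion of $\Omega$ by smooth domains $D_j\Subset\Omega$, with $f\not\equiv0$ in $D_1$.

*Riesz decomposition.* Let $w\ge0$ satisfy $-Lw=\mu$ with $0\le\mu\in L^\infty_{loc}$. The function $w-G_{D_j}\mu$ is harmonic in $D_j$ and equals $w$ on $\partial D_j$. It therefore dominates every harmonic minorant of $w$. It also decreases in $j$. Hence $w-G\mu\ge0$ is the greatest harmonic minorant of $w$.

*Construction.* Let $v$ be a supersolution, and let $u_j$ be the solution in $D_j$ with boundary values $h$. Since $h+v$ is a supersolution, $h\le u_j\le u_{j+1}\le h+v$ in $D_j$. By interior estimates, $U_h:=\lim u_j$ solves (1). By Lemma 1(a),
$$U_h\le w\quad\text{for every supersolution }w\ge h. \tag{7}$$
In particular $h\le U_h\le h+U_0$, and $U_h\le U_{h'}$ if $h\le h'$.

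*The harmonic part of $U_h$.* Write $U_0=k+p$, with $k\ge0$ harmonic and $p=G[fg(U_0)]$. Put $w=k/2+2^\gamma p$. Then $w\ge U_0/2$, so (3) gives
$$-Lw=2^\gamma fg(U_0)\ge fg(w).$$
By (7), $k\le U_0\le w$. But the greatest harmonic minorant of $w$ is $k/2$, so $k=0$. It now follows from $h\le U_h\le h+U_0$ that the greatest harmonic minorant of $U_h$ is $h$. This proves the identity in (4). The inequalities in (4) follow from it and from $g(U_{h'})\le g(U_h)$.

*Uniqueness.* Let $u$ be any solution and $h$ its greatest harmonic minorant. By (7), $u\ge U_h$. Therefore
$$u=h+G[fg(u)]\le h+G[fg(U_h)]=U_h. \qquad∎$$

## 3. Estimates in admissible domains

In Sections 3–5 we assume the hypotheses of Theorem B. Integrals are taken over subsets of $\Omega$, and $B_x=B(x,d(x)/2)$. We use the following known linear results.

**(F1)** There is a positive harmonic $H$ satisfying (2). Every nonnegative harmonic function satisfying (2) is a multiple of $H$.

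**(F2)** $M(x,2r)\le CM(x,r)$ for $x\in\Omega$ and $r>0$.

**(F3)** The symmetric kernel $N(x,y)=G(x,y)/(H(x)H(y))$ satisfies
$$N(x,y)\asymp\Theta(x,|x-y|),\qquad\text{where }\ \Theta(x,r)=\int_r^\infty\frac{ds}{s^{n-1}M(x,s)^2}.$$

**(F4)** For some $\beta>0$, $M(x,r)\le C(r/R)^\beta M(x,R)$ whenever $d(x)/2\le r\le R$.

**(F5)** $\int\psi^2d^{-2}\le C\int|\nabla\psi|^2$ for $\psi\in W^{1,2}_0(\Omega)$.

For (F1)–(F3) see Gyrya and Saloff-Coste [GS, Chs. 4–5]. They rest on the Carleson estimate and the scale-invariant boundary Harnack principle (see also [Ai]), and (F3) is the time integral of the two-sided Dirichlet heat kernel estimate of [GS]. There, boundary values are taken in the Sobolev sense. Under the capacity density condition, the boundary Hölder estimate [HKM, Ch. 6] gives continuous boundary values and (F4). Hardy's inequality (F5) is due to Ancona [An1] and Lewis [Le].

These statements are unchanged when $H$ is multiplied by a positive number. Hence **the constants in Sections 3 and 4 do not depend on the normalization of $H$.**

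We record some consequences. By (3) and the definition of $\ell$,
$$(r/R)^{2+a}\le \ell(r)/\ell(R)\le(r/R)^\alpha\quad(r\le R),\qquad \rho_t\le d^ag(\sigma)=\sigma d^{-2}. \tag{8}$$
On $B_x$, each of $d,\sigma,H,\rho_t$ is comparable to its value at $x$. Iterating (F2) gives $\kappa>0$ with
$$M(x,r)\le C(r/d(x))^\kappa H(x)\qquad(r\ge d(x)/2). \tag{9}$$
The function $\Theta(x,\cdot)$ is decreasing, and $\Theta(x,r)\le C\Theta(x,2r)$ by (F2). Thus
$$N(x,y)\le C(b)\,N(x,z)\qquad\text{if }|x-z|\le b|x-y|. \tag{10}$$
By (F2) and (F4), $\Theta(x,r)\asymp r^{2-n}M(x,r)^{-2}$ for $r\ge d(x)/2$. Hence, using Fubini's theorem for the second estimate,
$$G(x,y)\asymp\frac{H(x)H(y)}{|x-y|^{n-2}M(x,|x-y|)^2}\quad(y\notin B_x),\qquad \int_{B_x}G(x,y)\,dy\asymp d(x)^2. \tag{11}$$

**Lemma 2.** *For $x\in\Omega$, $r\ge d(x)$ and $t>0$,*
$$\int_{B(x,r)}H\sigma d^{-2}\le C\,M(x,r)\,\ell(r)\,r^{n-2}, \tag{12}$$
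$$\int_{B(x,r)}G(x,\cdot)\,\sigma d^{-2}\le C\ell(r), \tag{13}$$
$$\int_{r/2\le|y-x|\le2r}G(x,y)\rho_t(y)\,dy\ge c\,H(x)\,\frac{r^{2+a}\,g\big(tM(x,r)+\ell(r)\big)}{M(x,r)}. \tag{14}$$

*Proof.* Put $m=M(x,2r)$. Take $\eta\in C_c^\infty(B(x,2r))$ with $0\le\eta\le1$, $\eta=1$ on $B(x,r)$ and $|\nabla\eta|\le C/r$. Apply Caccioppoli's inequality to $(H-\delta)_+$ and let $\delta\to0$. This gives $\eta H\in W_0^{1,2}(\Omega)$ and $\int\eta^2|\nabla H|^2\le Cm^2r^{n-2}$.

For $0<s<m$ let $H_s=\min(H,s)$. Testing $LH=0$ with $\eta^2H_s$ gives
$$\int\eta^2|\nabla H_s|^2\le Cs\int\eta|\nabla H||\nabla\eta|\le Csm\,r^{n-2}.$$
Applying (F5) to $\eta H_s$, we get
$$s^2\int_{B(x,r)\cap\{H>s\}}d^{-2}\le Csm\,r^{n-2}.$$
Multiply by $s^{\epsilon-2}$, where $\epsilon=\alpha/\kappa$, and integrate over $0<s<m$:
$$\int_{B(x,r)}H^{1+\epsilon}d^{-2}\le Cm^{1+\epsilon}r^{n-2}.$$
For $y\in\Omega\cap B(x,r)$ we have $d(y)\le2r$ and $m\le M(y,3r)$. So (8) and (9) give
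$$\sigma(y)\le C\ell(r)(d(y)/r)^\alpha\le C\ell(r)(H(y)/m)^\epsilon .$$
The last two displays and (F2) prove (12).

For (13), let $r_k=2^kd(x)$, $k\ge0$. By (11), the ball $B_x$ contributes at most $C\ell(r_0)$. By (11) and (12), the shell $r_k/2\le|y-x|<r_k$ contributes at most $CH(x)\ell(r_k)/M(x,r_k)\le C\ell(r_k)$. By (8), the sum over $r_k\le2r$ is at most $C\ell(r)$.

For (14), join $x$ by a uniform curve to a point of $\Omega$ at distance at least $2r$ from $x$. This curve contains a point $z$ with $|z-x|=r$, and then $r/C_*\le d(z)\le2r$. The ball $B(z,r/(2C_*))$ lies in the region of integration. On it $d\asymp r$, and $H\asymp M(x,r)$ by (9) and (F2). Now apply (11), (8) and (3). ∎

The next lemma is a weak-type inequality. This use of Hardy's inequality is modelled on Aikawa's work on quasiadditivity of capacity and minimal thinness; see [AE].

**Lemma 3.** *If $0\le\mu\in L^\infty_{loc}(\Omega)$, then $\displaystyle\int_{\{G\mu>H\}}H^2d^{-2}\le C\int H\mu$.*

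*Proof.* Let $v=G_{D_j}\mu$ and $T=\min(v/H,1)$. The functions $HT$, $vT$ and $HT^2$ lie in $W_0^{1,2}(D_j)$. Test $-Lv=\mu$ with $HT$, test $LH=0$ with $vT$, and subtract:
$$\int\mu HT=\int H^2A\nabla(v/H)\cdot\nabla T=\int H^2A\nabla T\cdot\nabla T .$$
Testing $LH=0$ with $HT^2$ shows that the last integral equals $\int A\nabla(HT)\cdot\nabla(HT)$. By (F5),
$$\int_{\{v>H\}}H^2d^{-2}\le\int (HT)^2d^{-2}\le C\int H\mu .$$
Let $j\to\infty$. ∎

For the model equation, the following bound is [GLZ1, Lemma 2.2].

**Lemma 4.** *Every supersolution $u$ of (1) satisfies $u\ge c\sigma$.*

*Proof.* Fix $x$ and let $\tau=G_{B_x}1$. By scaling and the standard estimates in a ball, $\tau\le Cd(x)^2$ and $\tau(x)\ge cd(x)^2$. For a small constant $\epsilon$, the function $w=\epsilon\sigma(x)d(x)^{-2}\tau$ satisfies $w\le\sigma(x)$ and
$$-Lw=\epsilon\, d(x)^ag(\sigma(x))\le fg(w)\quad\text{in }B_x.$$
By Lemma 1(a), $u(x)\ge w(x)\ge c\sigma(x)$. ∎

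## 4. The key estimate

Suppose that (1) has a supersolution, and write $U_{tH}=tH+p_t$. Since $U_{tH}\ge\max(tH,c\sigma)$, (3) and (4) give
$$p_t\le CJ_t\qquad(t>0). \tag{15}$$
The reverse inequality is not immediate, because $U_{tH}$ can be much larger than $tH+\sigma$. We show that the set where this happens contributes a controlled amount to $J_t$.

**Proposition 5.** *If $t>0$ and $p_t(x)\le tH(x)$ at a point $x\in\Omega$, then $J_t(x)\le Cp_t(x)$.*

*Proof.* Replacing $H$ by $tH$, we may assume $t=1$. Write $u=U_H=H+p$, where $p=G\mu$ and $\mu=fg(u)$. The hypothesis is $p(x)\le H(x)$.

**Step 1.** *There is a constant $C_0$ such that the set $E=\{u>(C_0+2)H\}$ satisfies*
$$\int_EG(x,\cdot)\,Hd^{-2}\le Cp(x). \tag{16}$$

For $k\in\mathbb Z$ let
$$S_k=\{y\in\Omega:2^k\le|y-x|<2^{k+1}\},\qquad S_k^*=S_{k-1}\cup S_k\cup S_{k+1}.$$
If $y\in S_k$ and $z\notin S_k^*$, then $|z-x|\le2|z-y|$. So (10) gives $N(z,y)\le C_0N(z,x)$ for a constant $C_0$. Hence
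$$G[\mu1_{\Omega\setminus S_k^*}](y)\le C_0\frac{H(y)}{H(x)}\,p(x)\le C_0H(y)\qquad(y\in S_k).$$
It follows that $E\cap S_k\subset\{G[\mu1_{S_k^*}]>H\}$. Lemma 3 then gives
$$\int_{E\cap S_k}H^2d^{-2}\le C\int_{S_k^*}H\mu .$$
On $S_k^*$ we have $G(x,\cdot)\asymp H(x)\Theta(x,2^k)\,H$. Multiplying by $H(x)\Theta(x,2^k)$, we obtain
$$\int_{E\cap S_k}G(x,\cdot)\,Hd^{-2}\le C\int_{S_k^*}G(x,\cdot)\,\mu .$$
Summing over $k$ proves (16).

**Step 2.** *Let $q=\sigma/H$. There is a constant $C_1$ such that $q(z)\le C_1$ whenever $|z-x|\le12C_*d(z)$.*

If $x\in\overline{B_z}$, then Lemma 4 gives $q(z)\le Cq(x)\le Cu(x)/H(x)\le C$.

Otherwise put $\vartheta=\Theta(z,d(z)/2)$. On $\partial B_z$ we have $u\ge c\sigma(z)$ and $G(\cdot,z)\le CH(z)^2\vartheta$. Compare $u$ with a multiple of $G_{D_j}(\cdot,z)$ in $D_j\setminus\overline{B_z}$, and let $j\to\infty$:
$$u(x)\ge c\,\sigma(z)\frac{G(x,z)}{H(z)^2\vartheta}.$$
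By (F3) and the doubling of $\Theta$, we have $G(x,z)\ge cH(x)H(z)\vartheta$. Therefore $2H(x)\ge u(x)\ge c\,q(z)H(x)$, as claimed.

**Step 3.** *There is a constant $Q$ such that the set $F=\{q>Q\}$ satisfies*
$$\int_FG(x,\cdot)\,\sigma d^{-2}\le Cp(x). \tag{17}$$

By Lemma 4, $u/H\ge c\,q(z)$ on $B_z$. So we can fix $Q>C_1$ such that every $z$ with $q(z)=Q$ satisfies
$$B_z\subset E\qquad\text{and}\qquad|z-x|>12C_*d(z).$$
The second property comes from Step 2.

For such a point $z$, put $B_z^*=B(z,6C_*d(z))$. By (12), (9) and $\sigma(z)=QH(z)$,
$$\int_{B_z^*}H\sigma d^{-2}\le CH(z)\sigma(z)d(z)^{n-2}\le CQ\int_{B_z}H^2d^{-2}.$$
On $B_z^*$ we have $\frac12|z-x|\le|y-x|\le\frac32|z-x|$, so $N(x,y)\asymp N(x,z)$ by (10). Consequently
$$\int_{B_z^*}G(x,\cdot)\,\sigma d^{-2}\le C\int_{B_z}G(x,\cdot)\,Hd^{-2}. \tag{18}$$

Fix $R$ and let $y\in F\cap B(x,R)$. Since $q$ is continuous and $q(x)\le C_1<Q<q(y)$, a uniform curve from $x$ to $y$ contains a point $z$ with $q(z)=Q$. As $|z-x|>12C_*d(z)$, uniformity forces $|z-y|\le C_*d(z)$. These two inequalities also give $11C_*d(z)<R$.

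Thus balls $\overline B(z,C_*d(z))$ with $q(z)=Q$ and bounded radii cover $F\cap B(x,R)$. By the Vitali covering lemma there is a disjoint subfamily, with centres $z_i$, such that the balls $B^*_{z_i}$ cover $F\cap B(x,R)$. The balls $B_{z_i}$ are disjoint subsets of $E$. Sum (18) over $i$, apply (16), and let $R\to\infty$. This proves (17).

**Step 4.** By (3) and (8) we have three bounds for $\rho_1$:

- on $\Omega\setminus E$, $\ \rho_1\le d^ag(H)\le C\mu$;
- on $E\setminus F$, $\ \rho_1\le\sigma d^{-2}\le QHd^{-2}$;
- on $F$, $\ \rho_1\le\sigma d^{-2}$.

Integrate against $G(x,\cdot)$ and use $G\mu=p$, (16) and (17). This gives $J_1(x)\le Cp(x)$. ∎

## 5. Proof of Theorem B

Fix $x\in\Omega$ and $t>0$. Then $\rho_t\asymp\rho_1$, and $M(x,|x-y|)\asymp M(|y|)$ for large $|y|$, with constants that may depend on $t$ and $x$. By (8), (11) and (13),
$$\text{(5) holds}\iff J_t(x)<\infty. \tag{19}$$

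**(i) ⇒ (iii).** Fix $x$ and take $t=U_0(x)/H(x)$. Then $p_t(x)\le U_0(x)=tH(x)$, so $J_t(x)<\infty$ by Proposition 5.

**(iii) ⇒ (i).** By (19), $J_1=\lim G_{D_j}\rho_1$ is finite. By Harnack's convergence theorem it is a continuous weak solution of $-LJ_1=\rho_1$. By (11), $J_1\ge cd^2\rho_1$. Where $H\le\sigma$ we have
$$d^2\rho_1\ge d^{2+a}g(2\sigma)\ge2^{-\gamma}\sigma .$$
Hence $H+J_1\ge c_1(H+\sigma)$ everywhere, for some $c_1\in(0,1]$. Put $V=H+C_2J_1$ with $C_2=\max(1,\Lambda c_1^{-\gamma})$. Then
$$fg(V)\le\Lambda c_1^{-\gamma}\rho_1\le-LV,$$
so $V$ is a supersolution.

**(i) ⇒ (ii).** Let $x,x_0\in\Omega$ and $r\ge\max(d(x),|x-x_0|)$. If $|y-x|\ge2r$, then $r\le|y-x_0|\le2|y-x|$, so $N(y,x)\le CN(y,x_0)$. Together with (13), this gives
$$J_t(x)\le C\ell(r)+C\,\frac{H(x)}{H(x_0)}\int_{|y-x_0|\ge r}G(x_0,y)\rho_t(y)\,dy. \tag{20}$$
The integral is finite, since (i) implies (iii).

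Given $\xi\in\partial\Omega$ and $r>0$, choose $x_0\in\Omega\cap B(\xi,r/2)$. Then (20) yields $\limsup_{x\to\xi}J_1(x)\le C\ell(r)$. Letting $r\to0$ shows that $J_1$ satisfies (2). By (15), $U_0\le H+CJ_1$, so $U_0$ satisfies (2).

The implication (ii) ⇒ (i) is trivial.

**Classification.** By Theorem A and (F1), the solutions of (1)–(2) are exactly $\Psi_K=U_{KH}$, $K\ge0$.

**The formula for $K$.** Fix $x_0$ and $t>0$. At $x=x_0$, the left side of (14) tends to $0$ as $r\to\infty$. If $\ell(r)\ge tM(x_0,r)$, the right side is at least $ctH(x_0)$. So $\ell(r)<tM(x_0,r)$ for all large $r$.

Now use $\Psi_0\le tH+CJ_t$ and (20), with $2r$ in place of $r$:
$$\sup_{\Omega\cap B(x_0,r)}\Psi_0\le(Ct+o(1))\,M(x_0,r)\qquad(r\to\infty).$$
Since $t$ is arbitrary, (F2) gives $\sup_{\Omega\cap B(0,R)}\Psi_0=o(M(R))$. The formula follows from $KH\le\Psi_K\le KH+\Psi_0$.

**Estimate (6).** For $t>K$, (15) gives $\Psi_K\le\Psi_t\le tH+CJ_t$. This is the upper bound.

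For the lower bound, fix $x$ and choose $t=K+p_K(x)/H(x)$. By (4), $p_t(x)\le p_K(x)\le tH(x)$. Proposition 5 therefore gives
$$(t-K)H(x)+J_t(x)\le(1+C)\,p_K(x).\qquad∎$$

## 6. Proof of Theorem C

Put $\lambda_*=\alpha(\alpha+n-2)$, so that $\alpha<\phi$ means $\lambda_*<\lambda_\Sigma$. Let $\Delta_S$ be the Laplacian on the sphere.

**Necessity.** A solution of (1)–(2) is a positive superharmonic function tending to $0$ at each boundary point. By Bouligand's barrier criterion, every boundary point is regular.

The solution is also a supersolution of $-\Delta u=\lambda u^{-\gamma}$. By Theorem A, this equation has a least solution $U$. For each $s>0$, the function $s^{-\alpha}U(s\,\cdot)$ is another solution, so it is at least $U$. Using both $s$ and $1/s$, we get $U=r^\alpha w(\theta)$, where
$$-\Delta_Sw=\lambda_*w+\lambda w^{-\gamma},\qquad w>0\ \text{ in }\Sigma .$$
Multiply by $\psi^2/w$, with $\psi\in C_c^\infty(\Sigma)$, and integrate by parts:
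$$\int_\Sigma|\nabla\psi|^2\ge\int_\Sigma(\lambda_*+\lambda w^{-1-\gamma})\psi^2 .$$
By density and Fatou's lemma this holds for $\psi=Y$. Hence $\lambda_\Sigma>\lambda_*$.

**Sufficiency.** Since $\lambda_*<\lambda_\Sigma$, there is $Z\in W_0^{1,2}(\Sigma)$ with $Z\ge0$ and $-\Delta_SZ-\lambda_*Z=1$. Like $Y$, it is bounded by Moser iteration. For $\delta>0$ put
$$V_\delta=r^\alpha\big(\delta+(\lambda_*\delta+\Lambda\delta^{-\gamma})Z\big).$$
Then $-\Delta V_\delta=\Lambda(\delta r^\alpha)^{-\gamma}\ge fV_\delta^{-\gamma}$. So Theorem A applies, and $U_0\le V_\delta$ by (7). In particular $U_0\le C|x|^\alpha$, and both $U_0$ and $H$ tend to $0$ at the vertex.

Near a boundary point $\xi\ne0$, the functions $r^\alpha Z$ and $H$ have bounded Laplacian and zero Sobolev boundary values. Since $\xi$ is regular, they tend to $0$ at $\xi$. Thus $\limsup_{x\to\xi}U_0\le\delta|\xi|^\alpha$ for every $\delta$. So both $U_0$ and $H$ satisfy (2).

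Ancona [An2, Theorem 1.1] proved that in any connected open cone, two positive harmonic functions vanishing on the boundary are proportional. Theorem A now gives the classification. ∎

## 7. Proofs of the corollaries

Here $a=0$, $g(s)=s^{-\gamma}$ and $\ell(r)=r^\alpha$.

### Corollary 1(a) and (b)

Fix $x$, and put $r_k=2^kd(x)$ and $M_k=M(x,r_k)$. Then $W(x)\asymp\sum_{k\ge0}r_k^2M_k^{-1-\gamma}$.

(a) Take $t=\Psi_0(x)/H(x)$ and $\epsilon_k=r_k^\alpha/(tM_k)$. Proposition 5 gives $J_t(x)\le CtH(x)$. Summing (14) over $r=r_k$, we obtain
$$\sum_k\epsilon_k^{1+\gamma}(1+\epsilon_k)^{-\gamma}\le C.$$
Hence $\epsilon_k\le C$ for all $k$, and so $\sum\epsilon_k^{1+\gamma}\le C$. This says that $W(x)\le Ct^{1+\gamma}$.

(b) We have $\rho_t\le(tH)^{-\gamma}$. Since $\gamma\le1$, we also have $H^{1-\gamma}\le M_k^{1-\gamma}$ on $B(x,r_k)$. Then (11) gives $J_t(x)\le Ct^{-\gamma}H(x)W(x)$, so $W<\infty$ implies (5). Taking $K=0$ and $t=W(x)^{1/(1+\gamma)}$ in (6) gives $\Psi_0\le CHW^{1/(1+\gamma)}$. Finally, $\Psi_K\asymp KH+\Psi_0$. ∎

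### Corollary 2

Let $P(z)=z^{1/\alpha}(\log z)^{-b/\alpha}$. On $\{\operatorname{Re}z\ge R\}$,
$$P'(z)=\frac{P(z)}{\alpha z}\Big(1-\frac b{\log z}\Big),\qquad \arg P'(z)=\frac{\gamma-1}2\arg z+O\Big(\frac1{\log R}\Big).$$
For large $R$ we therefore have $\sup|\arg P'|<\pi/2$. Integrating $P'$ along segments shows that $P$ is injective. It is also proper, and it maps the boundary line onto a Lipschitz graph over the imaginary axis. So the image is a Lipschitz epigraph.

Write $z=R+\varrho e^{i\psi}$, $s=\cos\psi$ and $\varepsilon=(\log\varrho)^{-b}$. For large $\varrho$, at the point $P(z)$ we have
$$H=\varrho s,\qquad G(x_0,\cdot)\asymp s/\varrho,\qquad d\asymp\varrho s|P'|,\qquad(\varrho|P'|)^\alpha\asymp\varrho\varepsilon .$$
The second relation is conformal invariance, and the third is Koebe's theorem. Change variables in $J_1(x_0)$. By (19), solvability is equivalent to
$$\int^\infty\omega\big((\log\varrho)^{-b}\big)\frac{d\varrho}\varrho<\infty,\qquad\text{where }\ \omega(\varepsilon)=\varepsilon^{1+\gamma}\int_0^1\frac{s\,ds}{(s+\varepsilon s^\alpha)^\gamma}.$$
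The function $\omega$ is increasing, so this fails for $b\le0$. As $\varepsilon\to0$,
$$\omega(\varepsilon)\asymp\begin{cases}\varepsilon^{1+\gamma},&\gamma<2,\\ \varepsilon^3\log(1/\varepsilon),&\gamma=2,\\ \varepsilon^{(\gamma+1)/(\gamma-1)},&\gamma>2.\end{cases}$$
For $\gamma<2$ this follows by monotone convergence. For $\gamma\ge2$ it follows by splitting the integral at $s=\varepsilon^{1/(1-\alpha)}$. These three rates give the stated threshold. ∎

### Separable operators

The remaining two proofs use one construction. Let $\Omega$ be a Lipschitz epigraphical cone. Take $A=\theta\otimes\theta+k(r)(I-\theta\otimes\theta)$ with $k\asymp1$, so that
$$L=r^{1-n}\partial_r(r^{n-1}\partial_r)+k(r)r^{-2}\Delta_S .$$
Suppose $m$ is positive and increasing, $m(0+)=0$, and
$$r^2m''+(n-1)rm'=\lambda_\Sigma\, k\,m. \tag{21}$$
Then $H=m(r)Y(\theta)$ and $M(r)=m(r)$. Put $\varepsilon(r)=r^\alpha/m(r)$, and define $\Phi$ by the formula in Corollary 3. In polar coordinates,
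$$\int_{|y|>R}\frac{H\rho_t}{|y|^{n-2}M(|y|)^2}\,dy=\int_R^\infty\varepsilon(r)\,\Phi\big(t/\varepsilon(r)\big)\frac{dr}r. \tag{22}$$
By (12), $\Phi\le\Phi(0)=\int_\Sigma Yd^{\alpha-2}<\infty$.

### Corollary 1(c)

Since $\gamma>1$, we can choose $\nu>1$ so large that $b:=(\nu-\alpha)/(2\nu)>1/(1+\gamma)$. Let $\Omega\subset\mathbb R^3$ be a wedge of opening $\pi/\nu$. Put $m(r)=r^\alpha(\log(R_1+r))^b$ and define $k$ by (21). Uniformly in $r$,
$$\lambda_\Sigma k=\alpha(\alpha+1)+O(1/\log R_1),$$
so $k\asymp1$ for large $R_1$. Since $b(1+\gamma)>1$, we have $W<\infty$.

For small $s$, there is a subset of $\Sigma$ near the edge, of area $\asymp s^2$, on which $d\asymp s$ and $Y\asymp s^\nu$. Choosing $s$ with $s^{\nu-\alpha}=\varepsilon$ gives
$$\varepsilon\,\Phi(1/\varepsilon)\ge c\,\varepsilon s^{2+\nu-\alpha\gamma}=c\,s^{2\nu}=c\,\varepsilon^{1/b}=\frac{c}{\log(R_1+r)}.$$
By (22), the integral (5) diverges. ∎

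### Corollary 3

Take $k=1$ for $r<2$ and $k=2$ for $r>2$, and extend $f$ by $1$ outside $B(0,2)$. Then (21) has an increasing $C^1$ solution with $m=r^\alpha$ for $r\le2$ and $m\asymp r^{\phi'}$ for $r\ge2$, where $\phi'>\alpha$. So $\varepsilon=1$ on $(0,2]$ and $\int_2^\infty\varepsilon\,dr/r<\infty$. By (22) and Theorem B, $\Psi_0$ exists for this operator.

Let $x=re_n$ with $r$ small. Use (13) on $\{|y|\le2r\}$, and use (11) and (22) on $\{|y|>2r\}$. Uniformly in $t$,
$$c\,\Phi(t)\log\tfrac1r\le r^{-\alpha}J_t(x)\le C\,\Phi(t)\log\tfrac1r+C .$$
Since $\Phi$ is positive and decreasing, $\inf_t\{t+\Phi(t)\log\frac1r\}$ lies between $t(r)$ and $2t(r)$, and $t(r)\to\infty$ as $r\to0$. Thus (6) gives $\Psi_0(re_n)\asymp r^\alpha t(r)$.

In $\Omega\cap B(0,2)$, the functions $u$ and $\Psi_0$ solve the same equation. So $|u-\Psi_0|$ is subharmonic there and vanishes on the lateral boundary. Comparing it with its harmonic replacement in $\Omega\cap B(0,1)$ and applying the boundary Harnack principle gives $|u-\Psi_0|\le CH$ near the vertex. Hence $u(re_n)\asymp r^\alpha t(r)$.

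The last assertion follows because $t^\gamma\Phi(t)$ increases to $\int_\Sigma Y^{1-\gamma}$ as $t\to\infty$. ∎

## References

[Ai] H. Aikawa, *Boundary Harnack principle and Martin boundary for a uniform domain*, J. Math. Soc. Japan 53 (2001).

[AE] H. Aikawa, M. Essén, *Potential Theory: Selected Topics*, Lecture Notes in Math. 1633, Springer, 1996.

[An1] A. Ancona, *On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$*, J. London Math. Soc. 34 (1986).

[An2] A. Ancona, *On positive harmonic functions in cones and cylinders*, Rev. Mat. Iberoam. 28 (2012); arXiv:1003.6006.

[GB] L. Gharbi, M. A. Ben Boubaker, *Positive solutions of singular semilinear elliptic problems in NTA-cones*, Rend. Sem. Mat. Univ. Padova 138 (2017).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[GV] A. Grigor'yan, I. Verbitsky, *Pointwise estimates of solutions to semilinear elliptic equations and inequalities*, arXiv:1511.03188.

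[GLZ1] Y. Guo, C. Li, C. Zhang, *Boundary regularity theory of the singular Lane-Emden-Fowler equation in a Lipschitz domain*, arXiv:2503.16095.

[GLZ2] Y. Guo, C. Li, C. Zhang, *Classification of global solutions to the singular equation $-\Delta u=f(X)\cdot u^{-\gamma}$ in a Lipschitz epigraphical cone*, arXiv:2608.19949.

[GS] P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford Univ. Press, 1993.

[Hi] K. Hirata, *Sharp estimates for the Green function, 3G inequalities, and nonlinear Schrödinger problems in uniform cones*, J. Anal. Math. 99 (2006).

[H+] H. Hu, Z. Long, H. Tao, Q. Wu, W. Zou, *Positive solutions of power equations in planar corner domains*, arXiv:2611.12421.

[Le] J. L. Lewis, *Uniformly fat sets*, Trans. Amer. Math. Soc. 308 (1988).

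[LLM] V. Liskevich, S. Lyakhova, V. Moroz, *Positive solutions to singular semilinear elliptic equations with critical potential on cone-like domains*, Adv. Differential Equations 11 (2006).

[MMS] L. Montoro, L. Muglia, B. Sciunzi, *Classification of solutions to $-\Delta u=u^{-\gamma}$ in the half-space*, Math. Ann. 389 (2024); and *The classification of all weak solutions to $-\Delta u=u^{-\gamma}$ in the half-space*, preprint, 2024.

[Mo] V. Moroz, *Positive solutions to sublinear second-order divergence type elliptic equations in cone-like domains*, preprint, Swansea University.

[WZ] L. Wu, C. Zhang, *Sharp boundary growth rate estimate of the singular equation $-\Delta u=u^{-\gamma}$ in a critical cone*, arXiv:2507.16319.
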